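\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Inertia ellipsoids and the centro-affine curvature flow]
{Inertia ellipsoids and convergence of the centro-affine curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ivaki's theorem that the expanding centro-affine curvature flow deforms every smooth, strictly convex body with Santal\'o point at the origin to an ellipsoid. The proof compares the solution with the inertia ellipsoid of its polar body.
\end{abstract}
\maketitle

\section{Introduction}
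We work in $\mathbb{R}^n$, $n\ge2$. Let $\mathcal{F}^n_0$ be the class of convex bodies that have the origin as an interior point and a $C^\infty$ boundary of positive Gauss curvature. For $K\in\mathcal{F}_0^n$, the symbols $h_K$, $K^\ast$ and $V(K)$ stand for the support function, the polar body and the volume. The Gauss curvature $\mathcal{K}$ is viewed as a function of the outer unit normal. We put $\tilde K:=(\omega_n/V(K))^{1/n}K$, where $\omega_n$ is the volume of the unit ball.

Our subject is the expanding flow
\begin{equation}\label{e: expanding}
\partial_th=\frac{h^{n+2}}{\mathcal{K}},\qquad h(\cdot,t)=h_{K_t},
\end{equation}
together with the contracting flow
\begin{equation}\label{e: contracting}
\partial_th=-\frac{\mathcal{K}}{h^{n}},\qquad h(\cdot,t)=h_{L_t}.
\end{equation}
Both are strictly parabolic scalar equations on $\mathbb{S}^{n-1}$. Each initial body in $\mathcal{F}_0^n$ therefore determines a unique solution in $\mathcal{F}_0^n$ on a maximal interval $[0,T)$.

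These flows belong to a family introduced by Stancu \cite{Stancu}, who showed that polarity exchanges its contracting and expanding members and that the volume product is monotone. Other members of the family were studied for origin-symmetric bodies in \cite{IS,Ivaki pinched}, and the planar flow (\ref{e: contracting}) was studied in \cite{Ivaki planar}. The following two equivalent theorems are due to Ivaki \cite[Theorems 1.1, 1.3; Theorem A1 for $n=2$]{Ivaki}.

\begin{theorem}\label{thm: 1}
If the Santal\'o point of $K_0\in\mathcal{F}_0^n$ is the origin, that is, $\int_{\mathbb{S}^{n-1}}z\,h_{K_0}(z)^{-n-1}d\sigma(z)=0$, then for the unique maximal solution of (\ref{e: expanding}) the bodies $\tilde K_t$ converge in $C^\infty$, as $t\to T$, to an origin-centered ellipsoid.
\end{theorem}

\begin{theorem}\label{thm: 2}
If the centroid of $L_0\in\mathcal{F}_0^n$ is the origin, then for the unique maximal solution of (\ref{e: contracting}) the bodies $\tilde L_t$ converge in $C^\infty$, as $t\to T$, to an origin-centered ellipsoid.
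\end{theorem}

The proof in \cite{Ivaki} is the only one we know for $n\geq3$. After long-time existence is established, an entropy defined through the Minkowski problem gives a weak limit modulo $SL(n)$, which is identified by the classification of weak self-similar solutions. Smooth subsequential convergence is then obtained by the method of \cite{Ivaki pinched}, which rests on a stability version of the Blaschke-Santal\'o inequality and a differential Harnack estimate. Finally, the linear maps and the subsequence are removed by a stability theorem for fully nonlinear parabolic equations.

None of these tools is needed here. Apart from elementary convexity and spherical harmonics, we use only short-time existence, the maximum principle, and the Krylov and Schauder estimates. We follow the second moment matrix $\Gamma$ of $K_t^\ast$ and make two observations. First, after division by a power of the volume product, $\Gamma$ decreases at a definite rate in every direction (Section \ref{sec: mono}). It is then a barrier which gives all curvature bounds, in affine invariant form and on the whole of $[0,T)$, before anything is known about the limit (Section \ref{sec: estimates}). Second, the relative rate of change of the normalized matrix $\Gamma$ is at most a constant times the rate of increase of the volume product. Hence this matrix converges, and it determines the limit (Sections \ref{sec: stability} and \ref{sec: proofs}).

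Several ingredients are borrowed. Preservation of the Santal\'o point was observed in \cite{Ivaki}. The upper bounds use Tso's quotient \cite{Tso}. The lower bound on the speed adapts an argument of Andrews, Guan and Ni \cite[Theorem 5.2]{AGN}; see \cite{Ivaki note} for an earlier way of avoiding Harnack estimates. Andrews and Rajpal \cite{AR} recently modified sub-affine Gauss curvature flows so as to keep the body in an isotropic position, and bounded the correction in terms of the derivative of an entropy. This is close in spirit to our first observation, although they treat different flows and prove subsequential convergence. The second identity of Lemma \ref{lem: identities} is a form of the obstruction of Chou and Wang \cite{CW}, and Lemma \ref{lem: Deicke} is Deicke's theorem \cite{Deicke}, proved by Brickell's method \cite{Brickell}.

\section{Background and notation}
The letters $c,C$ denote positive constants that may change from line to line. Along a flow they depend only on the initial body. We write $f\asymp g$ if $cg\le f\le Cg$, also for symmetric matrices. Homogeneous means positively homogeneous, and a prime denotes $d/dt$.

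\subsection{Differential Geometry}
Let $\mathcal{U}$ be the set of smooth $2$-homogeneous functions on $\mathbb{R}^n\setminus\{0\}$ with positive definite Hessian, with the topology of $C^\infty(\mathbb{S}^{n-1})$. The map $L\mapsto u=\frac12h_L^2$ is a bijection from $\mathcal{F}_0^n$ to $\mathcal{U}$. Subscripts on $u$ denote Euclidean derivatives, and $[u^{ij}]=(D^2u)^{-1}$. Since $D^2u=hD^2h+Dh\otimes Dh$, the $0$-homogeneous function
\[\kappa:=\frac1{\det D^2u}\]
equals $\mathcal{K}/h^{n+1}$ on the sphere; it is the centro-affine curvature of $L$. Thus (\ref{e: contracting}) reads
\begin{equation}\label{e: u}
\partial_tu=-2u\kappa.
\end{equation}

Euler's identities $u_{ij}x^j=u_i$ and $u_ix^i=2u$ give, for any $0$-homogeneous $f$,
\begin{equation}\label{e: product}
u^{ij}(uf)_{ij}=nf+uu^{ij}f_{ij}.
\end{equation}
With the Cauchy-Schwarz inequality for $D^2u$, they also give $u_e^2\le2uu_{ee}$ for any fixed vector $e$. This and the concavity of $\log\det$ yield, respectively,
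\begin{equation}\label{e: concavity}
(\log u)_{ee}\ge-\frac{u_{ee}}u,\qquad(\log\kappa)_{ee}\ge-u^{ij}u_{eeij}.
\end{equation}

\begin{fact}\label{fact: regularity}
If $u(\cdot,t)\in\mathcal{U}$ is a smooth solution of (\ref{e: u}) on $[t_0-\tau,t_0]$ with $a^{-1}I\le D^2u\le aI$, then $\|u(\cdot,t_0)\|_{C^k(\mathbb{S}^{n-1})}\le C(n,k,a,\tau)$ for every $k$.
\end{fact}
Indeed, on the annulus $\frac12<|x|<2$ the functions $u$, $1/u$, $Du$, $\partial_tu$ are bounded, and the equation is uniformly parabolic and concave in $D^2u$. So Krylov's interior $C^{2,\alpha}$ estimate \cite{Krylov} and the Schauder estimates apply.

\subsection{Convex Geometry}
Let $L\in\mathcal{F}_0^n$ and $K=L^\ast$. The Legendre transform of $u=\frac12h_L^2$ is $u^\ast=\frac12h_K^2$; see \cite{Schneider}. We have $K=\{u\le\frac12\}$ and $L=\{u^\ast\le\frac12\}$, and the correspondence $y=Du(x)$, $x=Du^\ast(y)$ between $K$ and $L$ satisfies
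\[u^\ast(y)=u(x),\qquad\det D^2u^\ast(y)=\kappa(x),\qquad dx=\kappa\,dy.\]
We use it to regard $x$ and $\kappa$ as functions of $y$. For a moving body $\partial_tu^\ast(y)=-\partial_tu(x)$, so (\ref{e: u}) is equivalent to $\partial_tu^\ast=2u^\ast\det D^2u^\ast$. In other words, $L_t$ solves (\ref{e: contracting}) if and only if $K_t=L_t^\ast$ solves (\ref{e: expanding}). The hypotheses of the two theorems correspond as well, because $(n+1)\int_Ly\,dy=\int_{\mathbb{S}^{n-1}}z\,h_K^{-n-1}d\sigma$.

Write $\av f:=V(L)^{-1}\int_Lf\,dy$ and define
\begin{gather*}
\mathcal{P}:=V(K)V(L),\qquad\lambda:=\av\kappa=\frac{V(K)}{V(L)},\qquad\varepsilon:=\av{(\kappa/\lambda-1)^2}^{1/2},\\
\Gamma:=\av{y\otimes y},\qquad R:=\av{(\kappa/\lambda-1)\,y\otimes y}.
\end{gather*}
If $L$ is replaced by $\ell L$ with $\ell\in GL(n)$, then $u$ becomes $u\circ\ell^{\top}$, the numbers $\mathcal{P},\varepsilon$ are unchanged, and $\Gamma,R$ become $\ell\Gamma\ell^\top,\ell R\ell^\top$.

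\begin{lemma}\label{lem: identities}
We have $\av{\kappa y}=0$ and $\av{(\kappa/\lambda-1)\,x\otimes y}=0$.
\end{lemma}
\begin{proof}
Since $u-\frac12$ vanishes on $\partial K$, the divergence theorem gives $\int_L\kappa y\,dy=\int_KDu\,dx=0$ and
\[\int_L\kappa\,x\otimes y\,dy=\int_Kx\otimes Du\,dx=I\int_K\left(\tfrac12-u\right)dx=\frac{V(K)}{n+2}I.\]
The same computation for $u^\ast$ gives $\int_Lx\otimes y\,dy=\frac{V(L)}{n+2}I$.
\end{proof}

\begin{lemma}\label{lem: inertia}
If the centroid of $L$ is the origin, then, with constants depending only on $n$,
\[u(x)\asymp\Gamma x\cdot x,\qquad\det\Gamma\asymp V(L)^2,\qquad\mathcal{P}\asymp1,\qquad\pm R\le C\varepsilon\Gamma.\]
\end{lemma}
\begin{proof}
By Minkowski's inclusion $-L\subseteq nL$ (see \cite{BF}), $|x\cdot y|\le nh_L(x)$ for $y\in L$. Choose $y_0\in L$ with $x\cdot y_0=h_L(x)$ and let $\delta=1/(2n+2)$. On the subset $(1-\delta)y_0+\delta L$ of $L$ we have $x\cdot y\ge h_L(x)/2$. Hence
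\[\tfrac14\delta^nh_L(x)^2\le\Gamma x\cdot x\le n^2h_L(x)^2.\]
So $L$ lies between two fixed dilates of an origin-centered ellipsoid of volume $\omega_n\sqrt{\det\Gamma}$, and the first three claims follow. Finally, $|Rx\cdot x|\le n^2h_L(x)^2\av{|\kappa/\lambda-1|}\le C\varepsilon\,\Gamma x\cdot x$.
\end{proof}

\section{Monotonicity of an ellipsoid along the flow}\label{sec: mono}
From now on $\{L_t\}$ is as in Theorem \ref{thm: 2}, $K_t=L_t^\ast$, and $V:=V(L_t)$.

\begin{lemma}\label{lem: moments}
The centroid of $L_t$ stays at the origin, and
\[V'=-n\lambda V,\qquad(\log\mathcal{P})'=n\lambda\varepsilon^2,\qquad\Gamma'=-\lambda\bigl(2\Gamma+(n+2)R\bigr).\]
In particular, Lemma \ref{lem: inertia} applies at all times, and
\begin{equation}\label{e: integrable}
\int_0^T\lambda\varepsilon^2dt<\infty.
\end{equation}
\end{lemma}
\begin{proof}
The radial functions of $K_t$ and $L_t$ are $(2u)^{-1/2}$ and $(2u^\ast)^{-1/2}$. Their logarithmic time derivatives are $\kappa$ and $-\kappa$. In polar coordinates we get
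\[V(K_t)'=n\int_{K_t}\kappa\,dx=nV\av{\kappa^2}=n\lambda(1+\varepsilon^2)V(K_t),\]
and $\frac d{dt}\int_{L_t}g\,dy=-(n+k)V\av{\kappa g}$ for every homogeneous polynomial $g$ of degree $k$. Take $g=1$, $y_i$, $y_iy_j$, and recall that $\av{\kappa y}=0$. The bound (\ref{e: integrable}) follows from $\mathcal{P}\asymp1$.
\end{proof}

\begin{lemma}\label{lem: barrier}
For a suitable $N=N(n)$, the matrix $A:=\mathcal{P}^{-N}\Gamma\asymp\Gamma$ satisfies
\[\lambda A\le-A'\le C\lambda(1+\varepsilon^2)A.\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem: moments}, $-A'=\lambda\mathcal{P}^{-N}\bigl((2+nN\varepsilon^2)\Gamma+(n+2)R\bigr)$. By Lemma \ref{lem: inertia}, $\pm(n+2)R\le C\varepsilon\Gamma\le(1+nN\varepsilon^2)\Gamma$ if $N$ is large enough.
\end{proof}

\section{Curvature bounds and long-time existence}\label{sec: estimates}
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $D^2u$ with respect to $A$, and set
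\[\mathcal{L}:=\partial_t-2\kappa uu^{ij}\partial_i\partial_j,\qquad q:=\frac{Ax\cdot x}{2u},\qquad H:=u^{ij}A_{ij}=\sum_i\frac1{\mu_i}.\]
Since $\lambda V^2=\mathcal{P}$, Lemma \ref{lem: inertia} gives
\begin{equation}\label{e: comparable}
q\asymp1,\qquad\frac\kappa\lambda\asymp\kappa V^2\asymp\kappa\det A=\frac1{\mu_1\cdots\mu_n}.
\end{equation}

\begin{lemma}\label{lem: evolution}
For every fixed vector $e$,
\[\mathcal{L}\kappa=2n\kappa^2,\qquad\mathcal{L}q\le\bigl(2(n+1)\kappa-\lambda\bigr)q-2\kappa H,\qquad\mathcal{L}u_{ee}\le2\kappa u_{ee}.\]
\end{lemma}
\begin{proof}
We have $\partial_t\kappa=2\kappa u^{ij}(u\kappa)_{ij}$, so the first claim is (\ref{e: product}) with $f=\kappa$. With $f=q$, (\ref{e: product}) reads $uu^{ij}q_{ij}=H-nq$, while $\partial_tq\le(2\kappa-\lambda)q$ by Lemma \ref{lem: barrier}. This proves the second claim. For the third, (\ref{e: concavity}) gives
\[\partial_tu_{ee}=-2(u\kappa)_{ee}\le-2u\kappa\,(\log u+\log\kappa)_{ee}\le2\kappa u_{ee}+2\kappa uu^{ij}u_{eeij}.\qedhere\]
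\end{proof}

\begin{proposition}\label{prop: C2}
On $[0,T)$ we have $\kappa\asymp\lambda$ and $D^2u\asymp\Gamma$.
\end{proposition}
\begin{proof}
Fix $t_0<T$; no constant below depends on $t_0$. All test functions are $0$-homogeneous, so they attain their extrema on $(\mathbb{R}^n\setminus\{0\})\times[0,t_0]$. An extremum at $t=0$ is controlled by the initial body, so we only consider extrema at positive times.

\emph{Lower bound.} Choose a constant $\beta$ with $\beta q\ge4n$, and let $f=\log(\kappa V^2)-\beta q$. Since $\mathcal{L}\log\kappa\ge\kappa^{-1}\mathcal{L}\kappa>0$, at a minimum of $f$ we have
\[0\ge\mathcal{L}f\ge-2n\lambda+\beta q\bigl(\lambda-2(n+1)\kappa\bigr).\]
Thus $\kappa\ge\lambda/(4n+4)$ at that point. By (\ref{e: comparable}), $\min f\ge-C$, and so everywhere
\begin{equation}\label{e: lower}
\kappa\ge c\lambda,\qquad\mu_1\cdots\mu_n\le C.
\end{equation}

\emph{Upper bounds.} Suppose that $Z>0$ is $0$-homogeneous and $\mathcal{L}Z\le C\kappa Z$. Fix a constant $b\ge2q$, and let $m$ be the maximum of $Z/(b-q)$. At a point where $m$ is attained, $Z+mq$ attains its maximum $mb$, so
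\[0\le\mathcal{L}(Z+mq)\le m\kappa\bigl(C(b-q)+2(n+1)q-2H\bigr).\]
Hence $H\le C$, so that all $\mu_i\geq c$. By (\ref{e: lower}), all $\mu_i\asymp1$ at that point.

First take $Z=\kappa V^2\asymp(\mu_1\cdots\mu_n)^{-1}$, for which $\mathcal{L}Z\le2n\kappa Z$. We obtain $m\le C$. Therefore $\kappa\asymp\lambda$ and $\mu_1\cdots\mu_n\asymp1$ everywhere, and $\varepsilon\le C$. Next take $Z=\tr(A^{-1}D^2u)=\sum\mu_i$. By Lemmas \ref{lem: evolution} and \ref{lem: barrier},
\[\mathcal{L}Z\le2\kappa Z-\tr(A^{-1}A'A^{-1}D^2u)\le\bigl(2\kappa+C\lambda(1+\varepsilon^2)\bigr)Z\le C\kappa Z.\]
Again $m\le C$. The $\mu_i$ are now bounded above and their product is bounded below, so $D^2u\asymp A\asymp\Gamma$.
\end{proof}

Let $\hat u(x,t):=u(\Gamma(t)^{-1/2}x,t)$. This function corresponds to the body $\Gamma^{-1/2}L_t$, whose second moment matrix is $I$.

\begin{proposition}\label{prop: compact}
The family $\{\hat u(\cdot,t)\}_{0\le t<T}$ has compact closure in $\mathcal{U}$, and $\varepsilon\to0$ as $t\to T$.
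\end{proposition}
\begin{proof}
Since $-(V^2)'=2n\mathcal{P}\asymp1$, the time $T$ is finite. Suppose that $V\not\to0$. Then $\det\Gamma\ge c$, and $\Gamma\le CI$ because $L_t\subseteq L_0$. Thus $D^2u\asymp I$. By Fact \ref{fact: regularity} and (\ref{e: u}), $u(\cdot,t)$ converges in $\mathcal{U}$ as $t\to T$, and the flow can be continued, a contradiction. Therefore $V\to0$, and
\[\det\Gamma\asymp V^2\asymp T-t,\qquad\kappa\asymp\lambda\asymp(T-t)^{-1}.\]

Let $t_0\in[T/2,T)$. For $t\in[2t_0-T,t_0]$ we have $|\partial_t\log u|\le C/(T-t_0)$. Hence $u(\cdot,t)\asymp u(\cdot,t_0)$, and so $D^2u(\cdot,t)\asymp\Gamma(t)\asymp\Gamma(t_0)$. It follows that
\[v(x,s):=u\bigl(\Gamma(t_0)^{-1/2}x,\;t_0+s\det\Gamma(t_0)\bigr),\qquad-c\le s\le0,\]
is a solution of (\ref{e: u}) with $D^2v\asymp I$. Fact \ref{fact: regularity} bounds every derivative of $v(\cdot,0)=\hat u(\cdot,t_0)$ independently of $t_0$. This proves the first claim.

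The number $1+\varepsilon^2=V(K)^{-2}\int_K\kappa\,dx\int_K\kappa^{-1}dx$ can be computed from $v$ instead of $u$. By the bounds just obtained, its $s$-derivative at $s=0$ is bounded. So $|(\varepsilon^2)'|\le C/(T-t)$. As a function of $-\log(T-t)$, therefore, $\varepsilon^2$ is Lipschitz, and it is integrable by (\ref{e: integrable}). Hence it tends to zero.
\end{proof}

\section{Stability of ellipsoids}\label{sec: stability}
This section does not involve the flow. We write $\|\cdot\|$ for the norm of $L^2(\mathbb{S}^{n-1})$, and $\Delta$ for the Laplacian of $\mathbb{R}^n$.

\begin{lemma}[Deicke]\label{lem: Deicke}
If $v\in\mathcal{U}$ and $\det D^2v$ is constant, then $v$ is a quadratic form.
\end{lemma}
\begin{proof}
By (\ref{e: concavity}), $v^{ij}(v_{ee})_{ij}\ge0$. Being $0$-homogeneous, $v_{ee}$ attains its maximum on the connected open set $\mathbb{R}^n\setminus\{0\}$. By the strong maximum principle it is constant, for every $e$.
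\end{proof}

We need a quantitative form of this lemma; compare the local stability result in \cite[Theorem 1.6]{Ivaki stability}.

\begin{lemma}\label{lem: stability}
For every compact set $\mathcal{C}\subset\mathcal{U}$ there is a constant $C$ with the following property. For each $v\in\mathcal{C}$ there is a quadratic form $p$ such that
\[\|Dv-Dp\|\le C\|\det D^2v-a\|\quad\mbox{for all }a\in\mathbb{R}.\]
\end{lemma}
\begin{proof}
It suffices to prove this for $v$ in a neighborhood of a given $v_0\in\mathcal{U}$. If $\det D^2v_0$ is not constant, then $\inf_a\|\det D^2v-a\|$ stays away from zero near $v_0$, and we take $p=0$. Otherwise $v_0$ is a quadratic form by Lemma \ref{lem: Deicke}. A fixed linear change of variables rescales $a$ and changes both norms by bounded factors, so we may assume that $v_0=|x|^2/2$.

Write $v=p+f$, where $p$ is a quadratic form and $f$ is orthogonal to the spherical harmonics of degrees $0$ and $2$. On $2$-homogeneous functions, $\Delta$ multiplies the spherical harmonic of degree $k$ by $(2-k)(n+k)$. Thus $\Delta f$ has mean zero on the sphere, and
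\[\|Df\|+\|D^2f\|\le C\|f\|_{H^2(\mathbb{S}^{n-1})}\le C\|\Delta f\|.\]
As $v\to v_0$, both $D^2v$ and $D^2p$ tend uniformly to $I$, so
\[|\det D^2v-\det D^2p-\Delta f|\le o(1)\,|D^2f|.\]
Since $\det D^2p-a$ is a constant, for $v$ close to $v_0$ we get
\[\|\Delta f\|\le\|\Delta f+\det D^2p-a\|\le\|\det D^2v-a\|+\tfrac12\|\Delta f\|,\]
and the claim follows.
\end{proof}

\section{Proofs of Theorems \ref{thm: 1}, \ref{thm: 2}}\label{sec: proofs}
We first improve the last estimate of Lemma \ref{lem: inertia}: along the flow,
\begin{equation}\label{e: quadratic}
\pm R\le C\varepsilon^2\,\Gamma.
\end{equation}
This inequality is $GL(n)$-invariant, so at a fixed time we may replace $u$ by $\hat u$. Then $\Gamma=I$, $D^2u\asymp I$ and $\kappa\asymp1$. Moreover, $\av{|g|^2}\asymp\|g\|^2$ for functions $g(x)$ that are homogeneous of degree $0$ or $1$. Since $\det D^2u-1/\lambda=-(\kappa/\lambda-1)/\kappa$, Proposition \ref{prop: compact} and Lemma \ref{lem: stability} provide a constant matrix $M=D^2p$ with $\av{|y-Mx|^2}\le C\varepsilon^2$. By Lemma \ref{lem: identities},
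\[R=\av{(\kappa/\lambda-1)\,(y-Mx)\otimes y}.\]
As $|y|\le C$, the Cauchy-Schwarz inequality gives (\ref{e: quadratic}).

Now let $\tilde\Gamma=(\omega_n/V)^{2/n}\Gamma$ be the second moment matrix of $\tilde L_t$. By Lemma \ref{lem: moments} and (\ref{e: quadratic}), for every $e\ne0$,
\[\left|\frac d{dt}\log(\tilde\Gamma e\cdot e)\right|=(n+2)\lambda\frac{|Re\cdot e|}{\Gamma e\cdot e}\le C\lambda\varepsilon^2.\]
The right-hand side is integrable by (\ref{e: integrable}). So $\tilde\Gamma e\cdot e$ has a positive limit for every $e\neq0$; that is, $\tilde\Gamma$ converges to a positive definite matrix $\Gamma_\infty$.

By Proposition \ref{prop: compact}, every subsequential limit of $\hat u(\cdot,t)$ as $t\to T$ has $\varepsilon=0$. By Lemma \ref{lem: Deicke}, it corresponds to an origin-centered ellipsoid. This ellipsoid has second moment matrix $I$, so it is the ball of radius $\sqrt{n+2}$. By compactness, $\hat u(\cdot,t)\to\frac{n+2}2|x|^2$ in $\mathcal{U}$. Consequently,
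\[h_{\tilde L_t}(x)^2=2\hat u(\tilde\Gamma^{1/2}x,t)\longrightarrow(n+2)\,\Gamma_\infty x\cdot x\quad\mbox{in }C^\infty(\mathbb{S}^{n-1}).\]
Thus $\tilde L_t$ converges smoothly to an origin-centered ellipsoid $E$, which proves Theorem \ref{thm: 2}.

For Theorem \ref{thm: 1}, apply this to $L_t=K_t^\ast$. By the inverse function theorem, the Legendre transform is continuous on $\mathcal{U}$, so $(\tilde L_t)^\ast\to E^\ast$ in $C^\infty$. The body $(\tilde L_t)^\ast$ is a dilate of $K_t$, and its volume tends to $V(E^\ast)=\omega_n$. Hence $\tilde K_t\to E^\ast$ in $C^\infty$.\qed

\section{An application}
The only information on the size of the volume product used above is the crude bound $\mathcal{P}\asymp1$. The argument therefore contains a proof of the Blaschke-Santal\'o inequality for smooth bodies.

\begin{corollary}
If the Santal\'o point of $K\in\mathcal{F}_0^n$ is the origin, then $V(K)V(K^\ast)\le\omega_n^2$, with equality only for ellipsoids.
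\end{corollary}
\begin{proof}
Start (\ref{e: expanding}) at $K$. By Lemma \ref{lem: moments} and Theorem \ref{thm: 1}, $\mathcal{P}$ is non-decreasing and tends to $\omega_n^2$. Equality forces $\varepsilon\equiv0$, and Lemma \ref{lem: Deicke} applies.
\end{proof}

\end{document}
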